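\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Lat}{\mathcal{L}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Haiman's conjecture for almost all permutations with $k$ blocks]{Haiman's positivity conjecture at $q=1$ for almost all permutations with a bounded number of blocks}
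\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman conjectured that the monomial characters $\phi^\lambda$ of the symmetric group are nonnegative on the Kazhdan--Lusztig basis. This extends the permutation module decomposition of the cohomology of Hessenberg varieties to the intersection cohomology of all regular semisimple Lusztig varieties. We prove a density one form of the conjecture at $q=1$. For every $k$ and every partition $\mu$, the inequality $\phi^{N\mu}(C'_w)\ge0$ holds for almost all permutations $w$ with at most $k$ blocks as $N\to\infty$. More precisely, the values vanish outside a convex cone, and in the bulk of this cone they are positive, with a concave exponential growth rate that increases strictly in dominance order. The main step is an exchange inequality for closed walks in compound matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

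The chromatic quasisymmetric function of a natural unit interval graph, defined by Shareshian and Wachs \cite{SW}, records the dot action of $\Sn{n}$ on the cohomology of a regular semisimple Hessenberg variety \cite{BC,GP}. Its $e$-positivity says that this cohomology is a sum of permutation modules $M^\lambda$. This was proved for the total cohomology by Hikita \cite{Hik}, and degree by degree in \cite{OAI}. Geometric generators for the summands were constructed for lollipop graphs by Cho and Park \cite{CP}.

These results belong to the smooth case of a conjecture of Haiman. For $w\in\Sn{n}$, let
\[
C'_w=\sum_{v\le w}P_{v,w}(1)\,v\in\Z[\Sn{n}]
\]
be the Kazhdan--Lusztig basis element at $q=1$. The \emph{monomial character} $\phi^\lambda$ is the class function whose Frobenius characteristic is the monomial symmetric function $m_\lambda$. Let $Y_w$ be the \emph{Lusztig variety} of flags $F$ such that the relative position of $F$ and $SF$ is at most $w$, where $S\in\mathrm{GL}_n(\mathbb C)$ is regular semisimple. By \cite{Lus} (see also \cite{AN}),
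\[
\ch IH^*(Y_w)=\sum_{\lambda\vdash n}\phi^\lambda(C'_w)\,h_\lambda .
\]
Thus $\phi^\lambda(C'_w)$ is the virtual multiplicity of $M^\lambda$ in $IH^*(Y_w)$.

\begin{conjecture}[{\cite[Conjecture 2.1]{Hai}, at $q=1$}]\label{conj:Haiman}
For all $\lambda\vdash n$ and $w\in\Sn{n}$, we have $\phi^\lambda(C'_w)\ge0$.
\end{conjecture}

If the Schubert variety of $w$ is smooth, Conjecture~\ref{conj:Haiman} reduces to Hikita's theorem by \cite{CHSS}. For arbitrary $w$, it is known for shapes with at most two columns \cite{CSS,RS}, and McNulty recently proved it for hooks \cite{McN1,McN2} and verified it for $n\le10$ \cite{McN3}. In this paper we treat all shapes, after stretching, together with singular permutations.

We say that $w\in\Sn{n}$ \emph{has at most $k$ blocks} if at most $k-1$ indices are ascents of $w$ or of $w^{-1}$. Let $\Sn{n}^{(k)}$ be the set of these permutations. Every permutation lies in $\Sn{n}^{(k)}$ for some $k$. For fixed $k\ge2$, almost all elements of $\Sn{n}^{(k)}$ contain the pattern $4231$, so their Schubert varieties are singular. Our first main theorem is the following.

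\begin{thmx}\label{thmA}
Let $k\ge2$.
\begin{enumerate}
\item Let $\mu$ be any nonempty partition. As $N\to\infty$, the proportion of $w\in\Sn{N|\mu|}^{(k)}$ with $\phi^{N\mu}(C'_w)\ge0$ tends to $1$. If $\mu$ has at most $k$ parts and is not a rectangle with $k$ rows, then the proportion with $\phi^{N\mu}(C'_w)>0$ has a positive limit.
\item Among the pairs $(\lambda,w)$, where $\lambda\vdash n$ has at most $k$ parts and $w\in\Sn{n}^{(k)}$, the proportion with $\phi^\lambda(C'_w)\ge0$ tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{thmx}

If $\lambda$ has more than $k$ parts, then $\phi^\lambda(C'_w)=0$ on $\Sn{n}^{(k)}$, so nothing is lost by the restriction in (2).

Theorem~\ref{thmA} follows from a description of where the multiplicities are positive and how large they are. A $k\times k$ matrix $A$ is \emph{balanced} if its $i$th row sum and $i$th column sum have the same value $\alpha_i$ for every $i$. The elements of $\Sn{n}^{(k)}$ are the longest double coset representatives $w_A$ attached to balanced nonnegative integer matrices with entry sum $|A|=n$; see Section~\ref{subsec:basis}. We put
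\[
\Phi(\lambda,A)=\frac{\phi^\lambda(C'_{w_A})}{\alpha_1!\cdots\alpha_k!}.
\]
Let $V$ be the real vector space of pairs $z=(\lambda,A)$, where $\lambda\in\R^k$, $A$ is balanced and $|\lambda|=|A|$. Write $|z|$ for this common sum. For $J\subset[k]$ let
\[
V_J=\{(\lambda,A)\in V\mid \lambda_j=\lambda_{j+1}\text{ for all }j\notin J\},\qquad\text{where }\lambda_{k+1}=0 .
\]
We call $J$ \emph{nontrivial} if it contains some $j<k$. Our second main theorem is the following.

\begin{thmx}\label{thmB}
Let $k\ge2$. There are a closed convex cone $\Cone\subset V$ and a concave, positively homogeneous function $r\colon\Cone\to\R_{\ge0}$ with the following properties. For every nontrivial $J$, the cone $\Cone\cap V_J$ has nonempty interior $\Cone_J^\circ$ in $V_J$, and:
\begin{enumerate}
\item $\Phi(\lambda,A)=0$ unless $(\lambda,A)\in\Cone$.
\item Let $\Omega\subset\Cone_J^\circ$ be compact. For all integer points $z=(\lambda,A)$ with $z/|z|\in\Omega$ and $|z|$ sufficiently large,
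\[
\Phi(\lambda,A)>0\qquad\text{and}\qquad\log\Phi(\lambda,A)=r(z)+o(|z|),
\]
uniformly in $z$.
\item If $(\lambda,A)\in\Cone_J^\circ$, $(\nu,A)\in\Cone$ and $\nu<\lambda$ in dominance order, then $r(\nu,A)<r(\lambda,A)$.
\end{enumerate}
\end{thmx}

In particular, the normalized multiplicities $\Phi(\lambda,A)$ are asymptotically log-concave, jointly in the shape and the permutation.

The proof takes place in the coordinate ring of $k\times k$ matrices, where $\Phi(\lambda,A)$ is a coefficient of $m_\lambda$ in the dual canonical basis. We compare $m_\lambda$ with a product $P_\lambda$ of traces of powers of compound matrices. Such traces underlie Stembridge's treatment of rectangular shapes \cite{Ste}, and their products appear in the work of Fock and Goncharov \cite{FG}. The function $P_\lambda$ is visibly positive, and $P_\lambda-m_\lambda$ involves only shapes far below $\lambda$. To show that these shapes contribute exponentially less, we prove that the coefficients grow strictly along simple roots. The argument is modeled on Kesten's pattern theorem for self-avoiding walks \cite{Kes}, and its conclusion is a coefficientwise counterpart of the Gantmacher--Krein theorem that totally positive matrices have simple eigenvalues. The passage to the limit uses the semigroup method of Kaveh and Khovanskii \cite{KK} and Witt Nystr\"om \cite{WN}.

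We do not prove Conjecture~\ref{conj:Haiman} in full. Our results are asymptotic for fixed $k$, the thresholds are not effective, and points close to the boundary of $\Cone\cap V_J$ are not covered. We also do not address Haiman's graded positivity and unimodality statements.

Section~\ref{sec:prelim} collects the facts we need on the dual canonical basis. In Section~\ref{sec:walks} we compare monomial and Schur functions with closed walks in compound matrices. The exchange inequality is proved in Section~\ref{sec:exchange}. Section~\ref{sec:cone} constructs $\Cone$ and $r$, and Section~\ref{sec:proof} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We fix $k\ge2$ and write $[j]=\{1,\dots,j\}$. Partitions have at most $k$ parts unless we say otherwise, and we regard them as vectors in $\Z^k$. Let $\omega_j=(1^j,0^{k-j})$, and let $\varepsilon_1,\dots,\varepsilon_{k-1}$ be the simple roots, so that $\varepsilon_j$ has $1$ in position $j$ and $-1$ in position $j+1$. The \emph{gaps} of $\lambda\in\R^k$ are
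\[
a_j(\lambda)=\lambda_j-\lambda_{j+1}\quad(j\in[k]),\qquad\text{so that}\qquad\lambda=\sum_ja_j(\lambda)\,\omega_j .
\]
We have $\nu\le\lambda$ in dominance order if $\lambda-\nu=\sum_jd_j\varepsilon_j$ with all $d_j\ge0$. In that case we put $\hgt(\lambda-\nu)=\sum_jd_j$. The letter $c$ denotes a positive constant, depending only on $k$ unless we say otherwise, whose value may change from line to line.

\subsection{Kazhdan--Lusztig immanants}
For an $n\times n$ matrix $y$, the \emph{Kazhdan--Lusztig immanants} $\Imm_w(y)$ are determined by
\[
y_{1,v(1)}\cdots y_{n,v(n)}=\sum_{w\in\Sn{n}}P_{v,w}(1)\Imm_w(y)\qquad(v\in\Sn{n}).
\]
We use the following known results.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{RS})} $\Imm_e=\det$, and $\Imm_w(y)\ge0$ whenever all minors of $y$ are nonnegative.
\item \textup{(\cite[Theorem 3.1]{McN1}, following \cite{BB})} The product of Kazhdan--Lusztig immanants of two complementary square submatrices of $y$ is a nonnegative combination of the $\Imm_w(y)$.
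\item \textup{(\cite[Lemma 1.1]{Hai})} Every irreducible character of $\Sn{n}$ is nonnegative on every $C'_w$.
\end{enumerate}
\end{proposition}

\subsection{The dual canonical basis}\label{subsec:basis}
Let $x=(x_{ij})$ be a $k\times k$ matrix of indeterminates. Let $\alpha$ and $\beta$ be weak compositions of $n$ with $k$ parts. Cut the positions $1,\dots,n$ into consecutive blocks of sizes $\alpha_i$, and the values into consecutive blocks of sizes $\beta_j$. For $v\in\Sn{n}$, let $A(v)_{ij}$ be the number of positions in block $i$ whose value lies in block $j$. The map $v\mapsto A(v)$ identifies the double cosets $\Sn{\beta}v\Sn{\alpha}$ with the nonnegative integer matrices having row sums $\alpha$ and column sums $\beta$. Let $w_A$ be the longest element of the double coset of $A$. The polynomial $P_{v,w_A}$ depends only on $A(v)$.

Write $x^B=\prod x_{ij}^{B_{ij}}$. We define polynomials $b_A$ by
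\[
x^B=\sum_AP_{w_B,w_A}(1)\,b_A ,
\]
where $A$ runs over the matrices with the same row and column sums as $B$. This system is unitriangular, so the $b_A$ form a $\Z$-basis of $\Z[x_{ij}]$. It is the \emph{dual canonical basis}; see \cite{Du,Ska}. Let $[f]_A$ denote the coefficient of $b_A$ in $f$. We call $f\in\Z[x_{ij}]$ \emph{positive} if all $[f]_A\ge0$, and we write $f\le g$ if $g-f$ is positive.

For a symmetric function $F$, let $F(x)$ be its value on the eigenvalues of $x$. If $F$ has degree $n$, let $\chi_F$ be the class function on $\Sn{n}$ with Frobenius characteristic $F$.

\begin{proposition}\label{prop:basis}\leavevmode
\begin{enumerate}
\item All minors of $x$ are positive, and products of positive polynomials are positive.
\item If $f$ and $g$ are positive, then $[fg]_{A+B}\ge[f]_A\,[g]_B$.
\item There is a compact set $\mathcal B$ of real $k\times k$ matrices such that $[f]_A\le\max_{\mathcal B}f$ for all positive $f$ and all $A$.
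\item Let $F$ be homogeneous of degree $|A|$. Then $[F(x)]_A=0$ unless $A$ is balanced, in which case $[F(x)]_A=\chi_F(C'_{w_A})/(\alpha_1!\cdots\alpha_k!)$.
\end{enumerate}
In particular, $[m_\lambda(x)]_A=\Phi(\lambda,A)$, and every $s_\nu(x)$ is positive.
\end{proposition}

\begin{proof}
Let $x_{\alpha,\beta}$ be the $n\times n$ matrix obtained from $x$ by repeating row $i$ exactly $\alpha_i$ times and column $j$ exactly $\beta_j$ times. Regard the span of the monomials $y_{1,v(1)}\cdots y_{n,v(n)}$ as the dual of $\mathbb Q[\Sn{n}]$, so that $\{\Imm_w\}$ is dual to $\{C'_w\}$. The substitution $y=x_{\alpha,\beta}$ is then the restriction of linear forms to the span of the double coset sums. This subspace has the basis $\{C'_{w_A}\}$. Hence $\Imm_w(x_{\alpha,\beta})$ equals $b_A$ if $w=w_A$, and it vanishes if $w$ is not longest in its double coset.

(1) A minor is $\Imm_e(x_{\alpha,\beta})$ for two $0$--$1$ vectors $\alpha,\beta$. The matrices $x_{\alpha,\beta}$ and $x_{\alpha',\beta'}$ are complementary submatrices of $x_{\alpha+\alpha',\beta+\beta'}$, so Proposition~\ref{prop:known}(2) shows that $b_Ab_B$ is positive.

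(2) Order the matrices with given row and column sums by comparing all corner sums $\sum_{i\le p,\,j\ge q}A_{ij}$. If $P_{w_B,w_A}\ne0$, then $w_B\le w_A$, so $B$ is below $A$ in this order. Thus $b_A$ is $x^A$ plus a combination of higher monomials. The order is compatible with addition of matrices. Therefore $[b_Ab_B]_{A+B}=1$, and (2) follows from (1).

(3) Totally positive matrices form a nonempty open set that is stable under positive scaling. So it contains a product $\mathcal B$ of $k^2$ closed intervals of length $4$. A monic polynomial in one variable has absolute value at least $1$ somewhere on such an interval, by Chebyshev's theorem. By induction on the number of variables, every nonzero polynomial with integer coefficients has absolute value at least $1$ somewhere on $\mathcal B$. All $b_B$ are nonnegative on $\mathcal B$ by Proposition~\ref{prop:known}(1). It remains to evaluate $f$ at a point of $\mathcal B$ where $b_A\ge1$.

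(4) Expanding $F$ in power sums gives
\[
F(x)=\frac1{n!}\sum_{v\in\Sn{n}}\chi_F(v)\sum_{i\colon[n]\to[k]}\ \prod_{t=1}^nx_{i(t),\,i(v(t))}.
\]
There are $n!/\prod\alpha_j!$ maps $i$ of content $\alpha$. As $\chi_F$ is a class function, each contributes $\frac1{n!}\sum_v\chi_F(v)x^{A(v)}$, where $A(v)$ is formed with $\beta=\alpha$. Taking the coefficient of $b_A$ proves (4). The positivity of $s_\nu(x)$ follows from Proposition~\ref{prop:known}(3).
\end{proof}

From now on we write $F$ for $F(x)$. An \emph{exponent} of a nonzero positive polynomial $g$ is a matrix $B$ with $[g]_B\ge1$. By Proposition~\ref{prop:basis}(2), a sum of exponents is an exponent of the product. Moreover, for positive $f$,
\begin{equation}\label{eq:transfer}
fg\le f'\quad\Longrightarrow\quad[f]_A\le[f']_{A+B}\ \text{ for every exponent $B$ of $g$.}
\end{equation}
We call a polynomial \emph{balanced} if it is invariant under conjugation of $x$ by diagonal matrices. Its exponents are then balanced matrices.

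\section{Closed walks in compound matrices}\label{sec:walks}

For $j\in[k]$, let $M_j$ be the $j$th compound matrix of $x$. Its rows and columns are indexed by the $D_j=\binom kj$ subsets of $[k]$ of size $j$, and its entries are the $j\times j$ minors of $x$. By the Cauchy--Binet formula, $M_j^t$ is the $j$th compound matrix of $x^t$. An entry of $M_j^t$ is a sum over walks of length $t$ on the $j$-subsets, and each walk has positive weight.

\begin{definition}
Let $u_j(t)=(M_j^t)_{[j],[j]}$, and put $u_0(t)=1$. For a partition $\lambda$ with gaps $a_j$, define
\[
P_\lambda=\prod_{j:\,a_j>0}\tr\big(M_j^{a_j}\big),\qquad Q_\lambda=\prod_{j=1}^ku_j(a_j).
\]
Also put $W_0=1$ and $W_j=\prod_I(M_j)_{[j],I}\,(M_j)_{I,[j]}$, where $I$ runs over all $j$-subsets.
\end{definition}

All of these polynomials are homogeneous, balanced and positive. Concatenating walks gives $u_j(s)u_j(t)\le u_j(s+t)$. Hence
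\begin{equation}\label{eq:super}
Q_\lambda Q_\mu\le Q_{\lambda+\mu}\qquad\text{and}\qquad Q_\lambda\le P_\lambda .
\end{equation}

The factor $W_j$ supplies the steps needed to route a walk through the base point $[j]$.

\begin{lemma}\label{lem:cut}
For every $j$-subset $I$, every $m\ge1$ and all $t,t_1,\dots,t_m\ge0$, we have
\begin{align}
(M_j^t)_{I,I}\,W_j&\le u_j(t+2D_j),\label{eq:connect}\\
u_j(t_1+\dots+t_m)\,W_j^m&\le D_j^m\,u_j(2D_j-2)^m\prod_{l=1}^mu_j(t_l+2).\label{eq:cut}
\end{align}
\end{lemma}

\begin{proof}
Write $M=M_j$ and $o=[j]$. For each $I$ we have $W_j=M_{o,I}M_{I,o}W_{j,I}$, where $W_{j,I}$ is the weight of a closed walk at $o$ of length $2D_j-2$. So $W_{j,I}\le u_j(2D_j-2)$. We also have $M_{o,I}(M^t)_{I,I'}M_{I',o}\le u_j(t+2)$ for all $I,I'$. These two facts give \eqref{eq:connect}.

For \eqref{eq:cut}, expand $u_j(t_1+\dots+t_m)$ as the sum of $\prod_l(M^{t_l})_{I_{l-1},I_l}$ over sequences with $I_0=I_m=o$. There are at most $D_j^m$ sequences. The product of one term with $W_j^m$ equals
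\[
\prod_{l=1}^mW_{j,I_l}\cdot M_{o,I_{l-1}}(M^{t_l})_{I_{l-1},I_l}M_{I_l,o},
\]
and the same two facts bound it.
\end{proof}

We now compare $m_\lambda$ with $P_\lambda$, and Schur functions with $Q_\lambda$.

\begin{lemma}\label{lem:error}
Let $\lambda$ be a nonempty partition whose smallest nonzero gap is $a$. Then for every $A$,
\begin{align*}
\big|[m_\lambda]_A\big|&\le k!\,\max\{[s_\nu]_A\mid\nu\le\lambda\},\\
\big|[P_\lambda-m_\lambda]_A\big|&\le2^{k^2}k!\,\max\{[s_\nu]_A\mid\nu\le\lambda,\ \hgt(\lambda-\nu)\ge a\},
\end{align*}
where the maximum of the empty set is $0$.
\end{lemma}

\begin{proof}
Multiplying $m_\lambda$ by the Vandermonde determinant gives a sum of at most $k!$ alternants. So the absolute values of the Schur coefficients of $m_\lambda$ in $k$ variables add up to at most $k!$. Only shapes $\nu\le\lambda$ occur. This proves the first inequality.

In terms of the eigenvalues, $P_\lambda=\prod_{a_j>0}e_j(y_1^{a_j},\dots,y_k^{a_j})$. The coefficient of $m_\mu$ in $P_\lambda$ therefore counts the tuples $(I_j)$, with $|I_j|=j$, such that $\mu=\sum_ja_j\mathbf 1_{I_j}$. There are at most $2^{k^2}$ tuples in total. For such a tuple, the coefficient of $\varepsilon_i$ in $\lambda-\mu$ is
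\[
\sum_ja_j\big(\min(i,j)-|I_j\cap[i]|\big),
\]
and every summand is nonnegative. The tuple with all $I_j=[j]$ gives $\mu=\lambda$. If some $I_j\ne[j]$, then the coefficient of $\varepsilon_j$ is at least $a_j\ge a$. Now apply the first inequality to each $m_\mu$ with $\mu\ne\lambda$.
\end{proof}

\begin{example}
For $k=3$ and $\lambda=(a+b,b,0)$ with $a\ne b$ both positive, we have $P_\lambda=\tr(x^a)\tr(M_2^b)=m_\lambda+m_{\mu}$, where $\mu$ has parts $a,b,b$.
\end{example}

\begin{lemma}\label{lem:schur}
There are a partition $\gamma$ and a matrix $B$, depending only on $k$, such that for every $\nu\vdash n$ and every $A$,
\[
[s_\nu]_A\le(n+1)^{2^k}\,[Q_{\nu+\gamma}]_{A+B}.
\]
\end{lemma}

\begin{proof}
Let $a_j$ be the gaps of $\nu$. The irreducible $\mathrm{GL}_k$-module of highest weight $\nu$ is a summand of $\bigotimes_j\mathrm{Sym}^{a_j}(\Lambda^j\mathbb C^k)$. Since Schur functions are positive, $s_\nu\le\prod_jh_{a_j}(M_j)$.

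Order the $j$-subsets linearly, and let $M_j^{(I)}$ be the principal submatrix of $M_j$ on the indices $\ge I$. By Cramer's rule,
\[
\sum_{a\ge0}h_a(M_j)\,\zeta^a=\frac1{\det(1-\zeta M_j)}=\prod_I\Big(\big(1-\zeta M_j^{(I)}\big)^{-1}\Big)_{I,I}.
\]
Hence $h_a(M_j)\le\sum\prod_I(M_j^{t_I})_{I,I}$, where the sum is over the tuples $(t_I)$ of nonnegative integers with sum $a$. By \eqref{eq:connect},
\[
h_a(M_j)\,W_j^{D_j}\le(a+1)^{D_j}\,u_j(a+2D_j^2).
\]
Take $\gamma=\sum_j2D_j^2\omega_j$, let $B$ be an exponent of $\prod_jW_j^{D_j}$, and use \eqref{eq:transfer}.
\end{proof}

The next lemma is needed for partitions with vanishing gaps. It says that walks of a single size $j<k$ can absorb any fixed balanced polynomial.

\begin{lemma}\label{lem:absorb}
Let $1\le j<k$ and $d\ge1$. There are an integer $t$ and a nonzero homogeneous balanced positive polynomial $G$ with the following property. For every balanced positive $f$ that is homogeneous of degree $d$, we have $fG\le c_f\,u_j(t)$ for some constant $c_f$.
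\end{lemma}

\begin{proof}
A balanced nonnegative integer matrix $B$ with $|B|=d$ is the edge matrix of a union of closed walks on $[k]$. So $x^B$ is a term of some power sum $p_\rho$ with $|\rho|=d$, where $\rho$ may have any number of parts. Also $e_1^d-p_\rho$ is Schur positive. Therefore $b_B\le x^B\le p_\rho\le e_1^d$, and $f$ is at most a multiple of $e_1^d$.

Put $G_0=e_1^{(j-1)d}e_k^{j^2d}$ and $t_0=d(1+kj)$. Then $e_1^dG_0$ has degree $jt_0$. Each of its Schur constituents $s_\nu$ has $\nu_1\le jd+j^2d\le t_0$, so that $\nu\le t_0\omega_j$. Every such $s_\nu$ occurs in $e_j^{t_0}$. Hence $e_1^dG_0$ is at most a multiple of $e_j^{t_0}$. Finally, $e_j=\tr M_j$, so $e_jW_j\le D_j\,u_j(1+2D_j)$ by \eqref{eq:connect}. We take $G=G_0W_j^{t_0}$ and $t=t_0(1+2D_j)$.
\end{proof}

\section{The exchange inequality}\label{sec:exchange}

Let $\Lat\subset V$ be the lattice of integer points. We fix a norm $\|\cdot\|$ on $V$, and we identify $\varepsilon_j$ with $(\varepsilon_j,0)\in\Lat$. The gaps of $z=(\lambda,A)$ are those of $\lambda$. Define
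\[
\Gamma=\{(\lambda,A)\mid\lambda\text{ is a partition and }[Q_\lambda]_A>0\}\subset\Lat,\qquad\psi(\lambda,A)=\log\,[Q_\lambda]_A .
\]
By \eqref{eq:super} and Proposition~\ref{prop:basis}(2), $\Gamma$ is a semigroup. The entries of the $M_j$ are bounded on $\mathcal B$, so Proposition~\ref{prop:basis}(3) bounds $[Q_\lambda]_A$ exponentially. Thus, on $\Gamma$,
\begin{equation}\label{eq:psi}
\psi(z+z')\ge\psi(z)+\psi(z')\qquad\text{and}\qquad0\le\psi(z)\le c|z|.
\end{equation}

Adding $t\varepsilon_j$ to $\lambda$ replaces two walks of length $t$, on subsets of sizes $j-1$ and $j+1$, by two walks of length $t$ on subsets of size $j$. We show that the new pair of walks has many more configurations than the old pair. Fix $1\le j<k$, and put
\[
M=M_j,\quad p=[j],\quad p'=[j-1]\cup\{j+1\},\quad U=M_{p,p'}M_{p',p},\quad L(t)=u_{j-1}(t)\,u_{j+1}(t).
\]

\begin{lemma}\label{lem:renewal}
For all $m\ge1$ and $s\ge0$,
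\[
U^m\sum_{s_1+\dots+s_m=s}L(s_1)\cdots L(s_m)\le u_j(2s+2m),
\]
where the sum is over the weak compositions of $s$.
\end{lemma}

\begin{proof}
Let $K=M\otimes M$, whose rows and columns are indexed by ordered pairs of $j$-subsets. Put $\sigma=(p,p')$ and $\tau=(p',p)$. The Desnanot--Jacobi identity for the leading $(j+1)\times(j+1)$ submatrix of $x^t$ reads
\begin{equation}\label{eq:DJ}
L(t)=(M^t)_{p,p}(M^t)_{p',p'}-(M^t)_{p,p'}(M^t)_{p',p}=(K^t)_{\sigma,\sigma}-(K^t)_{\sigma,\tau}.
\end{equation}
In particular, $K_{\sigma,\sigma}=K_{\tau,\tau}=L(1)+U$ and $K_{\sigma,\tau}=K_{\tau,\sigma}=U$. Let $K_0$ be obtained from $K$ by subtracting $U$ from these four entries. All entries of $K_0$ are positive polynomials, possibly zero.

The matrix $K$ preserves the space of antisymmetric tensors, and $K-K_0$ annihilates this space. So $K^t$ and $K_0^t$ agree on the difference of the basis vectors indexed by $\sigma$ and $\tau$. Now \eqref{eq:DJ} gives
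\[
L(t)=(K_0^t)_{\sigma,\sigma}-(K_0^t)_{\sigma,\tau}\le(K_0^t)_{\sigma,\sigma}.
\]
Put $T=s+m-1$ and expand $K^T=(K_0+(K-K_0))^T$. Keep only the terms with exactly $m-1$ factors $K-K_0$, and in each of these factors keep only the $(\sigma,\sigma)$ entry $U$. We obtain
\[
U^{m-1}\sum_{s_1+\dots+s_m=s}L(s_1)\cdots L(s_m)\le(K^T)_{\sigma,\sigma}=u_j(T)\,(M^T)_{p',p'}.
\]
Multiply by $U$ and use $U\,(M^T)_{p',p'}\le u_j(T+2)$.
\end{proof}

\begin{proposition}[Exchange inequality]\label{prop:exchange}
Let $z\in\Gamma$, $1\le j<k$ and $m\ge1$. Let $t\ge0$ be an integer such that $t\le a_i(z)$ for all $i\in\{j-1,j+1\}\cap[k]$. Then there is $z'\in\Gamma$ with
\[
\|z'-z-t\varepsilon_j\|\le cm\qquad\text{and}\qquad\psi(z')\ge\psi(z)+\log\binom{t+m-1}{m-1}-cm .
\]
\end{proposition}

\begin{proof}
Write $z=(\lambda,A)$, with gaps $a_i$. Let $t=t_1+\dots+t_m$ be a weak composition. For $i\in\{j-1,j+1\}\cap[k]$, apply \eqref{eq:cut} to the $m+1$ lengths $a_i-t,t_1,\dots,t_m$. This gives
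\[
u_i(a_i)\,W_i^{m+1}\le D_i^{m+1}\,u_i(a_i')\prod_{l=1}^mu_i(t_l+2),\qquad a_i'=a_i-t+2+(m+1)(2D_i-2).
\]
Multiply these inequalities together, and then by $U^m$ and the remaining factors of $Q_\lambda$. The left side does not depend on the composition, and the right side contains the factor $U^m\prod_lL(t_l+2)$. Sum over all $\binom{t+m-1}{m-1}$ compositions and apply Lemma~\ref{lem:renewal} with $s=t+2m$. The result is
\[
\binom{t+m-1}{m-1}\,Q_\lambda\,(W_{j-1}W_{j+1})^{m+1}U^m\le4^{k(m+1)}\,Q_{\lambda'} .
\]
Here $\lambda'$ has gaps $a_i'$ for $i=j\pm1$, has gap $a_j+2t+6m$ at $j$, and has the same gaps as $\lambda$ elsewhere. So $\lambda'-\lambda-t\varepsilon_j=O(m)$. Fix exponents $B_1$ of $W_{j-1}W_{j+1}$ and $B_2$ of $U$. By \eqref{eq:transfer}, the point $z'=(\lambda',A+(m+1)B_1+mB_2)$ has the required properties.
\end{proof}

The point of Proposition~\ref{prop:exchange} is that, for $m\approx\theta t$, the gain is about $\theta t\log(1/\theta)$ while the loss is $O(\theta t)$. The gain wins when $\theta$ is small.

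\section{The cone and the growth rate}\label{sec:cone}

Let $J\subset[k]$ be nontrivial. Put $\Lat_J=\Lat\cap V_J$ and $\Gamma_J=\Gamma\cap V_J$. Let $\Cone_J$ be the closed convex cone spanned by $\Gamma_J$, and let $\Cone=\Cone_{[k]}$. All gaps and all matrix entries are nonnegative on $\Cone$.

\begin{lemma}\label{lem:retract}\leavevmode
\begin{enumerate}
\item $\Gamma_J$ generates the group $\Lat_J$. In particular, $\Cone_J$ has nonempty interior $\Cone_J^\circ$ in $V_J$.
\item There is a linear map $\pi\colon V\to V_J$, equal to the identity on $V_J$, such that for all $z\in\Gamma$,
\[
\pi(z)\in\Gamma_J\qquad\text{and}\qquad\psi(z)\le\psi(\pi(z))+c\sum_{i\notin J}a_i(z).
\]
\item $\Cone_J=\Cone\cap V_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in J$ with $j<k$.

(1) Let $d\ge1$, take $G$ and $t$ from Lemma~\ref{lem:absorb}, and let $B_G$ be an exponent of $G$. Applying that lemma to $f=b_B$, we get $(t\omega_j,B+B_G)\in\Gamma_J$ for every balanced nonnegative integer matrix $B$ with $|B|=d$. Every balanced integer matrix with entry sum $0$ is a difference of two such matrices, for a suitable $d$. So the group generated by $\Gamma_J$ contains all points $(0,A)$ of $\Lat$. It also contains $(\omega_i,\diag\omega_i)$ for $i\in J$, because $Q_{\omega_i}$ is the leading principal minor of size $i$. These points generate $\Lat_J$.

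(2) Let $i\notin J$ and $f_i=u_i(2D_i-2)u_i(3)$. Cutting a walk into single steps by \eqref{eq:cut} gives $u_i(a)W_i^a\le(D_if_i)^a$. By Lemma~\ref{lem:absorb}, $f_iG_i\le c\,u_j(t_i)$ for suitable $G_i$ and $t_i$. Therefore
\[
u_i(a)\,(W_iG_i)^a\le c^a\,u_j(at_i)\qquad(a\ge0).
\]
Let $B_i$ be an exponent of $W_iG_i$. It is balanced, and comparing degrees gives $i+|B_i|=jt_i$. By \eqref{eq:transfer}, the map
\[
\pi(z)=z+\sum_{i\notin J}a_i(z)\,(t_i\omega_j-\omega_i,\ B_i)
\]
has the stated properties.

(3) By (2), $\pi(\Cone)\subset\Cone_J$, and $\pi$ fixes $\Cone\cap V_J$.
\end{proof}

We use the approximation theorem of Kaveh and Khovanskii.

\begin{proposition}[{\cite[Theorem 1.6]{KK}}]\label{prop:KK}
Let $\Sigma$ be a subsemigroup of a lattice that generates the lattice. Let $\mathcal K$ be a closed convex cone containing no line, such that $\mathcal K\setminus\{0\}$ lies in the interior of the closed convex cone spanned by $\Sigma$. Then all but finitely many lattice points of $\mathcal K$ belong to $\Sigma$.
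\end{proposition}

The next lemma is a form of the Chebyshev transform of \cite{WN}.

\begin{lemma}\label{lem:limit}
There is a concave, positively homogeneous function $r_J$ on $\Cone_J$, with $0\le r_J(z)\le c|z|$, such that:
\begin{enumerate}
\item $\psi\le r_J$ on $\Gamma_J$, and every linear form that is at least $\psi$ on $\Gamma_J$ is at least $r_J$ on $\Cone_J$.
\item If $\Omega\subset\Cone_J^\circ$ is compact and $\delta>0$, then every $z\in\Lat_J$ with $z/|z|\in\Omega$ and $|z|$ sufficiently large lies in $\Gamma_J$ and satisfies $\psi(z)\ge r_J(z)-\delta|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{(z,m)\in\Gamma_J\times\Z\mid-|z|\le m\le\psi(z)\}$. By \eqref{eq:psi} and Lemma~\ref{lem:retract}(1), this is a semigroup that generates $\Lat_J\times\Z$. The closed convex cone spanned by $\Sigma$ has the form
\[
\{(z,m)\mid z\in\Cone_J,\ -|z|\le m\le r_J(z)\}
\]
for a concave homogeneous function $r_J$ with $0\le r_J(z)\le c|z|$. For $z\in\Gamma_J$, the points $(Nz,\lfloor N\psi(z)\rfloor)$ lie in $\Sigma$, so $\psi(z)\le r_J(z)$. If a linear form $\xi$ is at least $\psi$ on $\Gamma_J$, then the closed half-space $m\le\xi(z)$ contains $\Sigma$. This proves (1).

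For (2) we may assume that $\delta<1$ and that $|z|=1$ on $\Omega$. The function $r_J$ is continuous on $\Cone_J^\circ$. So the set of $(z,m)$ with $z\in\Omega$ and $r_J(z)-\delta\le m\le r_J(z)-\delta/2$ is a compact subset of the interior of the cone above. Apply Proposition~\ref{prop:KK} to the convex cone that it spans. When $|z|$ is large, there is an integer $m$ between $r_J(z)-\delta|z|$ and $r_J(z)-\delta|z|/2$, and then $(z,m)\in\Sigma$.
\end{proof}

We put $r=r_{[k]}$ and $\Cone^\circ=\Cone^\circ_{[k]}$, and we fix a point $z_1\in\Cone^\circ$. By construction, $r_J\le r$ on $\Cone_J$. All gaps are strictly positive on $\Cone^\circ$.

\begin{lemma}\label{lem:upward}
Suppose that $(\nu,A)\in\Cone$, that $\lambda\in\R^k$ has nonnegative gaps, and that $\nu\le\lambda$. Then $(\lambda,A)\in\Cone$.
\end{lemma}

\begin{proof}
We first claim that $z+t\varepsilon_j\in\Cone$ whenever $z\in\Cone$ and $t\ge0$ is at most every gap of $z$. Since $\Cone$ is closed, we may replace $z$ by $z+\delta z_1$ for small $\delta>0$. So assume that $z\in\Cone^\circ$ and that $t$ is less than every gap. By Lemma~\ref{lem:limit}(2), for large $N$ there is $z_N\in\Gamma$ within bounded distance of $Nz$. Proposition~\ref{prop:exchange}, with $m=1$ and with $\lfloor Nt\rfloor$ in place of $t$, gives a point of $\Gamma$ within bounded distance of $N(z+t\varepsilon_j)$. The claim follows.

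Now add $\delta z_1$ to both $(\nu,A)$ and $(\lambda,A)$. All gaps are bounded away from $0$ on the segment joining the two new points. We can pass from the first to the second by small positive steps along simple roots, staying close to this segment. By the claim we remain in $\Cone$. Let $\delta\to0$.
\end{proof}

A \emph{supergradient} of $r$ at $z$ is a linear form $\xi$ with $\xi\ge r$ on $\Cone$ and $\xi(z)=r(z)$. Supergradients exist at all interior points, and likewise for $r_J$.

\begin{proposition}\label{prop:strict}
For every $R>0$ there is $\kappa>0$ with the following property. If $\xi$ is a supergradient of $r$ at a point of $\Cone^\circ$ and $\|\xi\|\le R$, then $\xi(\varepsilon_j)\ge\kappa$ for all $j<k$.
\end{proposition}

\begin{proof}
Let $\xi$ be a supergradient at $z\in\Cone^\circ$. For large $N$, choose $z_N\in\Gamma$ within bounded distance of $Nz$. By Lemma~\ref{lem:limit}(2) and the continuity of $r$ at $z$, we have $\psi(z_N)\ge\xi(z_N)-o(N)$.

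Let $\delta>0$ be less than every gap of $z$, and let $0<\theta<1$. Apply Proposition~\ref{prop:exchange} to $z_N$ with $t=\lfloor\delta N\rfloor$ and $m=\lceil\theta t\rceil$. Since $\psi\le\xi$ on $\Gamma$, the resulting point $z'$ satisfies
\[
\xi(z_N)+t\,\xi(\varepsilon_j)+cRm\ \ge\ \psi(z')\ \ge\ \xi(z_N)-o(N)+\log\binom{t+m-1}{m-1}-cm .
\]
The binomial coefficient is at least $(t/(m-1))^{m-1}$. Dividing by $t$ and letting $N\to\infty$, we obtain
\[
\xi(\varepsilon_j)\ge\theta\big(\log(1/\theta)-c(1+R)\big).
\]
The choice $\theta=e^{-c(1+R)-1}$ proves the assertion with $\kappa=\theta$.
\end{proof}

We need the same conclusion on the faces $\Cone_J$.

\begin{proposition}\label{prop:majorant}
We have $r=r_J$ on $\Cone_J^\circ$. For every compact $\Omega\subset\Cone_J^\circ$ there are $R,\kappa>0$ such that, at each $z\in\Omega$, the function $r$ has a supergradient $\xi$ with
\[
\|\xi\|\le R\qquad\text{and}\qquad\xi(\varepsilon_j)\ge\kappa\ \text{ for all }j<k.
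\]
\end{proposition}

\begin{proof}
Let $z\in\Omega$, and let $\xi_J$ be a supergradient of $r_J$ at $z$. It is nonnegative on a ball of fixed radius about $z$ in $V_J$, and $\xi_J(z)\le c|z|$. So $\|\xi_J\|$ is bounded uniformly on $\Omega$. With $\pi$ and $c$ as in Lemma~\ref{lem:retract}(2), put
\[
\xi_0=\xi_J\circ\pi+c\sum_{i\notin J}a_i .
\]
Then $\xi_0\ge\psi$ on $\Gamma$, and hence $\xi_0\ge r$ on $\Cone$ by Lemma~\ref{lem:limit}(1). Since $\xi_0(z)=r_J(z)\le r(z)$, we get $\xi_0(z)=r(z)=r_J(z)$.

For $\delta>0$, let $\xi_\delta$ be a supergradient of $r$ at the interior point $z+\delta z_1$. Then
\[
\xi_\delta(z)\ge\xi_0(z)\qquad\text{and}\qquad\xi_\delta(z+\delta z_1)\le\xi_0(z+\delta z_1).
\]
Therefore $\xi_\delta(z_1)\le\xi_0(z_1)$. As $\xi_\delta$ is nonnegative on a fixed ball about $z_1$, its norm is bounded by a constant $R$ that is independent of $\delta$ and of $z\in\Omega$. Proposition~\ref{prop:strict} gives $\xi_\delta(\varepsilon_j)\ge\kappa$. Any limit point $\xi$ of the $\xi_\delta$ as $\delta\to0$ satisfies $\xi\ge r$ on $\Cone$ and $\xi(z)=\xi_0(z)=r(z)$, so it has the required properties.
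\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The cone $\Cone$ and the function $r$ were constructed in Section~\ref{sec:cone}. By Lemma~\ref{lem:retract}, $\Cone\cap V_J=\Cone_J$ has nonempty interior in $V_J$.

(1) Suppose that $[m_\lambda]_A\ne0$. By Lemma~\ref{lem:error}, $[s_\nu]_A>0$ for some $\nu\le\lambda$. Then $[s_\nu^N]_{NA}>0$ for every $N$. All Schur constituents of $s_\nu^N$ have shape at most $N\nu$, so $[s_{\rho_N}]_{NA}>0$ for some partition $\rho_N\le N\lambda$. By Lemma~\ref{lem:schur}, $(\rho_N+\gamma,NA+B)\in\Gamma$. Dividing by $N$ and passing to a subsequence, we find $(\rho,A)\in\Cone$ with $\rho\le\lambda$. Lemma~\ref{lem:upward} gives $(\lambda,A)\in\Cone$.

(2) Let $z=(\lambda,A)\in\Lat_J$ and $n=|z|$, with $z/n\in\Omega$. In this part the constants may depend on $\Omega$. There is $\eta>0$ such that $a_j(\lambda)\ge\eta n$ for all $j\in J$, and the other gaps vanish. Let $\xi$ be the supergradient at $z/n$ given by Proposition~\ref{prop:majorant}. Then $\xi(z)=r(z)$ and $\psi\le\xi$ on $\Gamma$. For every partition $\nu\le\lambda$, Lemma~\ref{lem:schur} yields
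\begin{equation}\label{eq:decay}
[s_\nu]_A\le(n+1)^{2^k}e^{\xi(\nu+\gamma,\,A+B)}\le c\,(n+1)^{2^k}e^{r(z)-\kappa\hgt(\lambda-\nu)}.
\end{equation}
Hence, by Lemma~\ref{lem:error},
\[
\big|[P_\lambda]_A-[m_\lambda]_A\big|\le c\,(n+1)^{2^k}e^{r(z)-\kappa\eta n}.
\]
On the other hand, \eqref{eq:super} and Lemma~\ref{lem:limit}(2) give, for large $n$,
\[
[P_\lambda]_A\ge[Q_\lambda]_A\ge e^{r(z)-o(n)} .
\]
It follows that
\[
\Phi(\lambda,A)=[m_\lambda]_A=\big(1+O(e^{-\kappa\eta n/2})\big)\,[P_\lambda]_A .
\]
So $\Phi(\lambda,A)$ is positive for large $n$, and it is at least $e^{r(z)-o(n)}$. The first inequality of Lemma~\ref{lem:error}, combined with \eqref{eq:decay}, gives the upper bound $e^{r(z)+o(n)}$.

(3) Take $\xi$ from Proposition~\ref{prop:majorant} at the point $(\lambda,A)$. Then
\[
r(\nu,A)\le\xi(\nu,A)\le r(\lambda,A)-\kappa\hgt(\lambda-\nu)<r(\lambda,A).\qedhere
\]
\end{proof}

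\begin{proof}[Proof of Theorem~\ref{thmA}]
We first pass from permutations to matrices. A permutation $w$ is longest in $\Sn{\alpha}w\Sn{\alpha}$ exactly when all ascents of $w$ and of $w^{-1}$ are partial sums of $\alpha$. So $A\mapsto w_A$ maps the balanced nonnegative integer matrices with $|A|=n$ onto $\Sn{n}^{(k)}$. If all entries of $A$ are positive, then the ascents of $w_A$ are exactly the $k-1$ boundaries between position blocks, so $w_A$ determines $A$. In this case the four corner entries of $A$ also give an occurrence of $4231$ in $w_A$.

Let $\Pi$ be the polytope of balanced nonnegative real matrices with entry sum $1$. It has dimension $k^2-k$. The balanced integer matrices with entry sum $n$ form a translate of a fixed lattice of this rank. So the points $A/n$ become equidistributed in $\Pi$, and those with a zero entry form a vanishing proportion. We may therefore count matrices instead of permutations.

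(1) If $\mu$ has more than $k$ parts, then $m_{N\mu}(x)=0$, and Proposition~\ref{prop:basis}(4) gives $\phi^{N\mu}(C'_{w_A})=0$. If $\mu$ is a rectangle with $k$ rows, then $m_{N\mu}(x)$ is a power of $\det x$, which is positive. In the remaining cases, $J=\{j\mid a_j(\mu)>0\}$ is nontrivial. Put $\bar\mu=\mu/|\mu|$ and
\[
\Pi_\mu=\{A\in\Pi\mid(\bar\mu,A)\in\Cone_J\}.
\]
The projection of $\Cone_J$ to the first factor is the cone spanned by the $\omega_j$ with $j\in J$, and $\bar\mu$ lies in its relative interior. Hence some point of $\Cone_J^\circ$ lies over $\bar\mu$. By convexity, $\Pi_\mu$ is a compact convex subset of $\Pi$ with nonempty interior, and its interior consists of the matrices $A$ with $(\bar\mu,A)\in\Cone_J^\circ$.

Let $n=N|\mu|$. By Theorem~\ref{thmB}(1), $\Phi(N\mu,A)=0$ if $A/n\notin\Pi_\mu$. By Theorem~\ref{thmB}(2), $\Phi(N\mu,A)>0$ if $A/n$ lies in a fixed compact subset of the interior of $\Pi_\mu$ and $N$ is large. The boundary of $\Pi_\mu$ has measure zero. So the proportion of negative values tends to $0$, and the proportion of positive values tends to $\operatorname{vol}(\Pi_\mu)/\operatorname{vol}(\Pi)>0$.

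(2) The points $(\lambda,A)/n$ become equidistributed in the polytope of points $z\in V$ with $|z|=1$ whose gaps and matrix entries are nonnegative. The boundary of the convex body $\{z\in\Cone\mid|z|=1\}$ has measure zero in this polytope. Theorem~\ref{thmB}(1) and (2), with $J=[k]$, complete the proof.
\end{proof}

\end{document}
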